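\documentclass{amsart}
\usepackage{amssymb}
\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\C{{\mathbf C}}
\def\F{{\mathbf F}}
\def\G{{\mathbf G}}
\def\PP{{\mathbf P}}
\def\OO{{\mathcal O}}
\def\Qb{\overline{\Q}}
\def\Kb{\overline{K}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\title{Transcendental mock rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

The method of Chabauty and Coleman \cite{Col} finds the rational points of a curve among the common zeros of certain $p$-adic abelian integrals, the {\sl Chabauty functions}. The other common zeros are called {\sl mock rational points}. Bruin (\cite{SF}, Question 2.1) asked for a mock rational point that can be shown to be transcendental, and put the same question for curves in tori. His question concerns the case of exactly one Chabauty function; when there are more, the common zeros are expected to be algebraic.

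We show that in this case, if the Mordell--Weil group is Zariski dense in the Jacobian, there are infinitely many mock rational points over $\Qb_p$ and all but finitely many of them are transcendental. Without Zariski density none is. No condition on the reduction is needed. We exhibit explicit transcendental mock rational points, for $p=7$, on the curve $y^2=x(x-1)(x-2)(x-5)(x-6)$ and on a line in $\G_m^2$. These have degree $12$ over $\Q_7$. Transcendental mock rational points also exist over $\Q_p$ itself: a curve of genus 2 over $\Q$ with simple Jacobian of rank 1 has at least $p-O(\sqrt p)$ of them for a set of primes $p$ of density 1. There we bound the number of algebraic ones by an absolute constant, but cannot say which they are.

The proofs treat many zeros at once. The algebraic zeros lie in a group of bounded rank, and this group is stable under the local Galois group. The rank bound is a case of Waldschmidt's theory of analytic subgroups \cite{W1}, \cite{W2}; for $\G_m^2$ it is the $p$-adic six exponentials theorem \cite{S1}. We prove the version that we need by Laurent's method of interpolation determinants \cite{L}. Earlier, Matev \cite{Ma} and Dogra \cite{D} applied transcendence theory to multiple zeros of Chabauty functions; see \cite{BSW} for related non-vanishing results.

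\section{Algebraic points in the kernel of an integral}

Let $\Qb$ be the algebraic closure of $\Q$ in $\C_p$, let $\OO$ be the ring of integers of $\C_p$, and let $v$ be its valuation, with $v(p)=1$. A $\C_p$-point of a variety over $\Qb$ is {\sl algebraic} if it is a $\Qb$-point, and {\sl transcendental} otherwise. The rank of a commutative group $\Lambda$ is $\rk\Lambda=\dim_\Q\Lambda\otimes\Q$.

Let $G$ be a semiabelian variety of dimension $g$ over $\Qb$, written additively, and let $\Lie(G)$ be its Lie algebra over $\C_p$. All connected algebraic subgroups of $G$ are defined over $\Qb$. We use the logarithm
$$\log: G_f\to\Lie(G),$$
where $G_f\subset G(\C_p)$ is the group of points that have a positive multiple in every neighborhood of $0$. We need the following facts (\cite{Bou}, Ch. III, 7.6; \cite{Z}, Sect. 1).

\begin{enumerate}
\item The logarithm is a homomorphism whose kernel is the torsion subgroup. Near $0$ it has an analytic inverse $\exp$.
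\item It commutes with homomorphisms of algebraic groups. If $G$ is defined over a finite extension $K$ of $\Q_p$, then it commutes with $\Gal(\Kb/K)$.
\item If $G$ is an abelian variety, with any reduction, then $G_f=G(\C_p)$. If $G=\G_m^g$, then $G_f=(\OO^*)^g$.
\item In general $G(\C_p)/G_f$ has finite rank. Every choice of a value for $\log p$ gives a functorial extension of $\log$ to a homomorphism on all of $G(\C_p)$. We call it a {\sl branch} of the logarithm.
\end{enumerate}

We identify an invariant differential $\omega$ on $G$ over $\C_p$ with a linear form on $\Lie(G)$. Its coefficients need not be algebraic. Call $\omega$ {\sl nondegenerate} if it does not vanish on $\Lie(H)$ for any connected algebraic subgroup $H\ne0$. For an arbitrary $\omega$ there is a largest connected subgroup $B$ with $\Lie(B)\subset\ker\omega$, and $\omega$ comes from a nondegenerate form on $G/B$.

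In this section $\omega$ is nondegenerate. Put $\rho=1$ if $G$ is a torus and $\rho=2$ otherwise. We shall bound the rank of
$$\Lambda=\Lambda(G,\omega)=\{x\in G(\Qb)\cap G_f\mid \omega(\log x)=0\}.$$
If $g\le1$ then $\Lambda$ is a torsion group, so let $g\ge2$. Let $\Gamma\subset\Lambda$ be generated by $\gamma_1,\ldots,\gamma_n$. Steps 1--4 prove that there is a connected algebraic subgroup $H\ne G$ with
\begin{equation}\label{eq:H}
\rk(\Gamma/\Gamma\cap H)\le\rho(g-1)\dim(G/H).
\end{equation}
Suppose that there is none. Since both sides are integers, for every connected $H\neq G$ we then have
\begin{equation}\label{eq:mu}
\rk(\Gamma/\Gamma\cap H)\ge\mu\dim(G/H),\qquad \mu=\rho(g-1)+1/g .
\end{equation}

\medskip
{\bf Step 1.} Fix a locally closed embedding $G\subset\PP^M$ over $\Qb$. Number the coordinates so that $|X_0|$ is maximal at the origin of $G$. Choose a basis $e_1,\ldots,e_{g-1}$ of $\ker\omega$ so small that $\exp$ is defined on $\sum\OO e_i$, the coordinate $X_0$ does not vanish on the image, and the power series
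$$f_k(z)=(X_k/X_0)\bigl(\exp(z_1e_1+\cdots+z_{g-1}e_{g-1})\bigr)$$
have coefficients in $\OO$. Replacing the $\gamma_i$ by positive multiples does not affect \eqref{eq:mu}. So we may assume that $\Gamma\subset\exp(\sum p\OO e_i)$.

For a large integer $S$ put
$$\Gamma(S)=\{s_1\gamma_1+\cdots+s_n\gamma_n\mid 0\le s_i\le S\}.$$
All implied constants below are independent of $S$. The absolute logarithmic height satisfies $h(x)\ll S^\rho$ for $x\in\Gamma(gS)$; this is clear for tori, and for the general case see \cite{S2}.

\medskip
{\bf Step 2.} We use the following case of Philippon's zero estimate (\cite{P}, Th\'eor\`eme 2.1). There is a constant $c\ge1$, depending only on the embedded group $G$, with this property. If a form of degree $D\geq 1$ vanishes on $\Gamma(gS)$ but not on $G$, then there is a connected algebraic subgroup $H\ne G$ such that the image of $\Gamma(S)$ in $G/H$ has at most $(cD)^{\dim(G/H)}$ elements.

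By \eqref{eq:mu} this image has at least $(S+1)^{\mu\dim(G/H)}$ elements. Hence no such form exists for $D=\lfloor S^\mu/c\rfloor$. Let $m_1,\ldots,m_T$ be monomials that give a basis of the forms of degree $D$ modulo those vanishing on $G$. Then $D^g\ll T\ll D^g$, and there are points $x_1,\ldots,x_T\in\Gamma(gS)$ with
$$\Delta=\det\bigl((m_i/X_0^D)(x_j)\bigr)\ne0 .$$

\medskip
{\bf Step 3.} The entries of this determinant are the values of power series in $\OO[[z_1,\ldots,z_{g-1}]]$ at points $z^{(j)}\in(p\OO)^{g-1}$. Expanding the rows, we write $\Delta$ as a convergent sum of $\OO$-multiples of determinants $\det\bigl((z^{(j)})^{\alpha_i}\bigr)$ with distinct multi-indices $\alpha_1,\ldots,\alpha_T$. Such a determinant has valuation at least $\sum|\alpha_i|$. Put $R=\lfloor(T/2)^{1/(g-1)}\rfloor$. At most $R^{g-1}\le T/2$ multi-indices have $|\alpha|<R$. Therefore
$$v(\Delta)\ge TR/2\gg T\,D^{g/(g-1)} .$$

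\medskip
{\bf Step 4.} The number $\Delta$ lies in a number field independent of $S$. Estimating the determinant at each place of this field, we get
$$h(\Delta)\le\log T!+D\sum_j h(x_j)\ll TDS^\rho .$$
As $\Delta\ne0$, the product formula gives $v(\Delta)\ll TDS^\rho$. Together with Step 3 this yields $D\ll S^{\rho(g-1)}$. This is false for large $S$, because $\mu>\rho(g-1)$. So \eqref{eq:H} holds for some $H\ne G$.

\medskip
{\bf Step 5.} Let $d=\dim H<g$. The restriction of $\omega$ to $H$ is nondegenerate. By induction on the dimension, $\rk(\Gamma\cap H)\le\rho d(d-1)$, and so
$$\rk\Gamma\le\rho(g-1)(g-d)+\rho d(d-1)\le\rho g(g-1).$$
Since $\Gamma$ was arbitrary, $\rk\Lambda\le\rho g(g-1)$.

\medskip
{\bf Step 6.} Suppose that $G$ is defined over a number field $k\subset\Qb$, and $\omega$ over a finite extension $K$ of $\Q_p$ that contains $k$. The group $\Gal(\Kb/K)$ preserves $\Qb$, hence $\Lambda$, hence the $\Q$-span $W$ of $\log\Lambda$. The space $W\cong\Lambda\otimes\Q$ has a finite basis, whose coordinates lie in $\Kb$. So there is a finite Galois extension $L/K$ such that all vectors of $W$ are defined over $L$ and $\Gal(L/K)$ acts faithfully on $W$. The invariants contain $\log(\Lambda\cap G(k))$. By Maschke's theorem they have a stable complement, on which the action is still faithful.

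\medskip
We have proved the following.

\medskip
{\bf Theorem 1.} {\sl Let $\omega$ be a nondegenerate invariant differential on a semiabelian variety $G$ of dimension $g$ over $\Qb$.}
\begin{enumerate}
\item {\bf (Rank)} {\sl The group $\Lambda=\Lambda(G,\omega)$ has rank at most $\rho g(g-1)$.}
\item {\bf (Field of logarithms)} {\sl Let $k$ and $K$ be as in Step 6, and let $r=\rk(\Lambda\cap G(k))$. Then all vectors $\log x$ with $x\in\Lambda$ are defined over a finite Galois extension $L/K$ whose group embeds in $\GL(\rho g(g-1)-r,\Q)$.}
\end{enumerate}

\section{Zeros of abelian integrals}

Let $C$ be a smooth irreducible curve over $\Qb$ and $j:C\to G$ a morphism to a semiabelian variety, also over $\Qb$. Let $\omega$ be any invariant differential on $G$ over $\C_p$. Choose a branch of the logarithm. The function
$$F(x)=\omega(\log j(x)),\qquad x\in C(\C_p),$$
is an abelian integral of $j^*\omega$. We study the equation $F(x)=a$ for $a\in\C_p$.

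\medskip
{\bf Step 1.} Assume that $j^*\omega$ is not the pull-back of an invariant differential under a morphism from $C$ to $\G_m$ or to an elliptic curve. In particular, $j^*\omega\ne0$. Passing from $G$ to $G/B$ changes neither $F$ nor $j^*\omega$, so we may assume that $\omega$ is nondegenerate. By Theorem 1 and fact (4) of Section 1, the group of all $y\in G(\Qb)$ with $\omega(\log y)=0$ has finite rank. The map $j$ is non-constant, and it sends the algebraic solutions of $F(x)=a$ into one coset of this group.

By the Mordell--Lang theorem for semiabelian varieties \cite{Mc}, an irreducible closed curve in $G$ that has infinitely many points in a group of finite rank is a translate of a one-dimensional subgroup. Our assumption excludes this for the closure of $j(C)$. So there are only finitely many algebraic solutions.

\medskip
{\bf Step 2.} From now on $C$ is projective of genus $g\ge2$, the group $G$ is its Jacobian $J$, and $j(x)=x-\xi$ for a divisor class $\xi$ of degree 1 over $\Qb$. We identify $\omega$ with $j^*\omega$.

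The uniform Mordell--Lang theorem of Dimitrov, Gao, Habegger and K\"uhne \cite{DGH}, \cite{K} gives a constant $c(g)\geq 1$ with the following property. For every $x_0\in C(\Qb)$ and every subgroup $\Lambda\subset J(\Qb)$ of finite rank, at most $c(g)^{1+\rk\Lambda}$ points $x\in C(\Qb)$ satisfy $x-x_0\in\Lambda$. Let $\omega$ be nondegenerate, and take for $x_0$ an algebraic solution of $F(x)=a$, if there is one. By Theorem 1 the number of algebraic solutions is at most
$$N(g)=c(g)^{1+2g(g-1)} .$$

\medskip
{\bf Step 3.} Let $\omega\ne0$. We show that there are infinitely many solutions in all. Take a stable model of $C$ over the integers of a sufficiently large finite extension of $\Q_p$. Its $\mathrm{Pic}^0$ is a semiabelian scheme (\cite{BLR}, 9.4, Theorem 1), so its formal group has finite height. Hence the kernel of reduction $J_1\subset J(\C_p)$ is $p$-divisible. The homomorphism $\omega\circ\log$ is non-zero on $J_1$, and is therefore unbounded there.

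Choose smooth points $\bar x_1,\ldots,\bar x_g$ of the special fibre such that no non-zero section of its dualizing sheaf vanishes at all of them. Lift them to points $x_i\in C(\Qb_p)$, and let $U_i\subset C(\C_p)$ be the residue disc of $x_i$. Consider the map
$$U_1\times\cdots\times U_g\to J_1,\qquad (y_1,\ldots,y_g)\mapsto\sum(y_i-x_i).$$
It is given by integral power series. The reduction of its tangent map at $(x_1,\ldots,x_g)$ is dual to the evaluation of sections of the dualizing sheaf at the $\bar x_i$, so it is invertible. Thus the map is bijective. It follows that $\sum(F(y_i)-F(x_i))$ is unbounded, and so $F$ is unbounded on some $U_i$.

On $J_1$ the logarithm agrees with the logarithm of the formal group. So on $U_i$ the function $F$ is a power series that converges on the open unit disc. If $F-a$ had only finitely many zeros there, it would be a polynomial times a series without zeros. Such a series has constant absolute value, so $F$ would be bounded. Hence $F-a$ has infinitely many zeros in $U_i$. If $\omega$ and $a$ are defined over $\Qb_p$, then the coefficients of $F-a$ lie in a finite extension of $\Q_p$, and these zeros lie in $C(\Qb_p)$ by the Weierstrass preparation theorem.

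\medskip
These three steps give

\medskip
{\bf Theorem 2.} {\sl Let $F=\omega\circ\log\circ j$ be an abelian integral on a smooth curve $C$ over $\Qb$, and let $a\in\C_p$.}
\begin{enumerate}
\item {\bf (Finiteness)} {\sl The equation $F(x)=a$ has only finitely many algebraic solutions, unless $j^*\omega$ is the pull-back of an invariant differential on $\G_m$ or on an elliptic curve.}
\item {\bf (Uniformity)} {\sl If $C$ is projective of genus $g\ge2$, embedded in its Jacobian as in Step 2, and $\omega$ is nondegenerate, then there are at most $N(g)$ algebraic solutions. The bound does not depend on $C$, $p$, $\omega$ or $a$.}
\item {\bf (Existence)} {\sl For such a curve and any $\omega\ne0$ there are infinitely many solutions in $C(\C_p)$. If $\omega$ and $a$ are defined over $\Qb_p$, there are infinitely many in $C(\Qb_p)$.}
\end{enumerate}

\section{Mock rational points}

Let $C$ be a smooth projective geometrically irreducible curve of genus $g\ge2$ over a number field $k\subset\Qb$. Let $J$ be its Jacobian and $K$ the closure of $k$ in $\C_p$. Choose a class $\xi$ of degree 1 that has a positive multiple defined over $k$. A {\sl Chabauty form} is a regular differential $\omega$ on $C$ over $K$ that annihilates $\log J(k)$. Its {\sl Chabauty function}
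$$F_\omega(x)=\omega(\log(x-\xi))$$
does not depend on $\xi$, commutes with $\Gal(\Kb/K)$ and vanishes on $C(k)$. A {\sl mock rational point} is a point of $C(\Kb)\setminus C(k)$ at which all Chabauty functions vanish.

\medskip
{\bf Step 1.} Let $A$ be the identity component of the Zariski closure of $J(k)$. Suppose that $A\ne J$. Every invariant differential on $J/A$ over $K$ gives a Chabauty form. So a mock rational point has torsion image under the non-constant map $C\to J/A$, and is algebraic.

Suppose that $A=J$, and let $\omega\ne0$ be a Chabauty form. If $\omega$ came from an elliptic curve $E$, then the corresponding non-zero homomorphism $J\to E$ would send $J(k)$ into the kernel of the logarithm of $E$. The image of $J(k)$ would be finite, contrary to $A=J$. So Theorem 2(1) applies to $F_\omega$. If $g=2$, this also shows that $\omega$ is nondegenerate. If $\omega$ spans the space of Chabauty forms, then by Theorem 2(3) there are infinitely many mock rational points, and only finitely many are algebraic.

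\medskip
{\bf Step 2.} If $z\in C(\Kb)$ is an algebraic zero of $F_\omega$, then so are all its conjugates over $K$. When $\omega$ is nondegenerate, Theorem 2(2) therefore gives $[K(z):K]\le N(g)$.

\medskip
{\bf Step 3.} In Steps 3--5 let $k=\Q$ and $g=2$, and let $J$ be simple over $\Q$ with $\rk J(\Q)=1$. Then $J(\Q)$ is Zariski dense. For every $p$ the group $\log J(\Q)$ spans a line, so the Chabauty forms are the multiples of one nondegenerate form $\omega$.

Let $p$ be an odd prime of good reduction for $C$, and scale $\omega$ so that its reduction $\bar\omega$ is defined and non-zero. Let $K'/\Q_p$ be unramified, with ring of integers $\OO'$ and residue field $\F_q$, and assume that $p\nmid\#J(\F_q)$. Then $\omega\circ\log$ maps the kernel of reduction in $J(K')$ into $p\OO'$, and hence maps all of $J(K')$ into $p\OO'$. Taking $2\xi$ to be the canonical class, we see that $F_\omega(C(K'))\subset p\OO'$.

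Let $\bar x\in C(\F_q)$ be a point at which $\bar\omega$ does not vanish. In a local parameter $t$ at a lift $x\in C(K')$,
$$F_\omega=F_\omega(x)+\sum_{n\ge1}b_nt^n/n,\qquad b_n\in\OO',\quad v(b_1)=0 .$$
For $t=ps$ we have $F_\omega/p\equiv F_\omega(x)/p+b_1s \pmod p$. By Hensel's lemma, $F_\omega$ has a zero in $C(K')$ that reduces to $\bar x$. As $\bar\omega$ has at most two zeros, $F_\omega$ has at least
$$\#C(\F_q)-2\ge q-1-4\sqrt q$$
zeros in $C(K')$.

\medskip
{\bf Step 4.} We check that the primes with $p\mid\#J(\F_p)$ have density 0. Write the characteristic polynomial of Frobenius as
$$P(X)=X^4-aX^3+bX^2-paX+p^2,\qquad |a|\le4\sqrt p,\quad |b|\le6p .$$
If $p$ divides $\#J(\F_p)=P(1)$, then $1-a+b=mp$ for an integer $m$ with $|m|\le10$. Let $\mathcal G\subset\GSp(4,\Z_2)$ be the image of Galois on the $2$-adic Tate module, and let $\chi$ be the multiplier. Then the Frobenius element at $p$ is a zero of one of the functions
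$$\Phi_m(\sigma)=1-\tr\sigma+\tr\textstyle\bigwedge^2\sigma-m\chi(\sigma),\qquad |m|\le 10.$$
By a theorem of Bogomolov \cite{Bog}, $\mathcal G$ contains an open subgroup of the scalars $\Z_2^*$. For each $\sigma$, the function $u\mapsto\Phi_m(u\sigma)$ on this subgroup is a polynomial with constant term 1. By Fubini's theorem the zero set of $\Phi_m$ in $\mathcal G$ has Haar measure 0. Being closed, it lies in open and closed sets of arbitrarily small measure. Chebotarev's theorem now gives the assertion.

\medskip
{\bf Step 5.} Assume in addition that $\End(J_{\Qb})=\Z$; the curve studied in \cite{FPS} is an example. By a theorem of Mazur and Rubin (\cite{MR}, Theorem 1.2), for infinitely many primes $l$ there is a cyclic extension $k'/\Q$ of degree $l$ with $J(k')=J(\Q)$. Fix one with $l>\max(N(2),3)$. The fields $k'$ and $\Q(\zeta_l)$ have coprime degrees. So by Step 4, for a set of primes $p$ of positive density, $p$ is inert in $k'$, is a primitive root modulo $l$, and does not divide $\#J(\F_p)$. We discard $2$ and the primes of bad reduction.

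For such $p$ we have
$$\#J(\F_{p^l})=\prod_{\zeta^l=1}P(\zeta),\qquad P(X)\equiv X^2(X^2-aX+b)\pmod p .$$
A primitive $l$-th root of unity has degree $l-1>2$ over $\F_p$, so $p\nmid\#J(\F_{p^l})$. Thus Step 3 applies to the completion $K'$ of $k'$. The Chabauty forms of $C$ over $k'$ are still the multiples of $\omega$. A zero of $F_\omega$ in $C(K')\setminus C(\Q_p)$ has degree $l$ over $\Q_p$, and is transcendental by Step 2. The zeros of $\bar\omega$ have degree at most 2 over $\F_p$, so there is such a zero of $F_\omega$ above every point of $C(\F_{p^l})\setminus C(\F_p)$. This set is non-empty by the Weil bounds.

\medskip
Altogether we obtain

\medskip
{\bf Theorem 3.} {\sl Let $C$ be a curve of genus $g\ge2$ over a number field $k$, whose Chabauty forms are the multiples of one form $\omega\ne0$.}
\begin{enumerate}
\item {\bf (Dichotomy)} {\sl If $J(k)$ is not Zariski dense in $J$, then all mock rational points are algebraic. If it is Zariski dense, then there are infinitely many mock rational points, and all but finitely many are transcendental.}
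\item {\bf (Large degree)} {\sl If $\omega$ is nondegenerate, for instance if $J$ is absolutely simple, then at most $N(g)$ mock rational points are algebraic. Every mock rational point of degree greater than $N(g)$ over $K$ is transcendental.}
\end{enumerate}
{\sl Now let $C$ be any curve of genus 2 over $\Q$ whose Jacobian is simple over $\Q$ and has rank 1.}
\begin{enumerate}
\setcounter{enumi}{2}
\item {\bf (Points over $\Q_p$)} {\sl For a set of primes $p$ of density 1, the set $C(\Q_p)$ contains at least $p-1-4\sqrt p-N(2)$ transcendental mock rational points, and at most $N(2)$ algebraic ones.}
\item {\bf (Points over a completion)} {\sl If $\End(J_{\Qb})=\Z$, then there are a number field $k'$ with $J(k')=J(\Q)$ and a set of primes $p$ of positive density, inert in $k'$, with the following property. The curve $C$ over $k'$ has mock rational points in $C(k'\otimes\Q_p)\setminus C(\Q_p)$, and each of them is transcendental.}
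\end{enumerate}

\section{Explicit points}

Theorem 1(2) allows us to recognize a transcendental point from one valuation, without knowing $N(g)$. Both examples below have $p=7$ and rest on the same computation. Let
$$F=\sum_{n\ge1}b_nt^n/n,\qquad I=\sum_{n\ge1}u_nt^n/n,\qquad b_n,u_n\in\Z_7,$$
and suppose that
\begin{equation}\label{eq:cong}
b_1\equiv b_7\equiv0,\qquad b_2\,b_{14}\,u_7\not\equiv0\pmod 7 .
\end{equation}
For $v(t)=1/12$, the terms of $F$ with $n=2$ and $n=14$ have valuation $1/6$, and all other terms have larger valuation. So the Newton polygon of $F$ has an edge from $(2,0)$ to $(14,-1)$. Hence $F$ has exactly twelve zeros of valuation $1/12$, and they are the roots of an Eisenstein polynomial over $\Z_7$. At each of them the term of $I$ with $n=7$ has valuation $-5/12$, and all other terms have positive valuation. Thus
$$v(I(t))=-5/12 .$$

Let $L/\Q_7$ be a finite Galois extension that contains $I(t)$. Its ramification index is divisible by 12. The tame quotient of its inertia group is cyclic, so $\Gal(L/\Q_7)$ has an element of order 12. But an element of finite order in $\GL(3,\Q)$ has order $1,2,3,4$ or $6$. Therefore
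\begin{equation}\label{eq:no}
\Gal(L/\Q_7)\ \mbox{does not embed in}\ \GL(3,\Q).
\end{equation}

\medskip
{\bf Example 1.} Let $C$ be the curve
$$y^2=x(x-1)(x-2)(x-5)(x-6)$$
over $\Q$. Its Jacobian has rank 1 \cite{GG} and is absolutely simple \cite{Gr}. With $t=x-3$ the equation becomes
$$y^2=f(t)=(t+1)(t^2-4)(t^2-9).$$
On the residue disc of $(3,6)$ we have $1/y=\sum a_nt^n$ with $a_n\in\Z_7$ and $a_0=1/6$. Put
$$I_0(t)=\int_0^t\frac{dt}{y},\qquad I_1(t)=\int_0^t\frac{t\,dt}{y}.$$
These are the coordinates of $\log(z-(3,6))$ in a basis defined over $\Q$, where $z$ is the point with parameter $t$. The disc contains the rational point $(10,-120)$, at $t=7$, and $v(I_0(7))=1$, $v(I_1(7))=2$. Hence the Chabauty function is
$$F=I_1-\varepsilon I_0,\qquad \varepsilon=I_1(7)/I_0(7),\quad v(\varepsilon)=1 .$$
Take $I=I_0$. Then $u_n=a_{n-1}$ and $b_n=a_{n-2}-\varepsilon a_{n-1}$, where $a_{-1}=0$.

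Modulo 7 we have $f\equiv(1+t)(1+t^2+t^4)$ and
$$f^3\equiv(1+3t+3t^2+t^3)(1+3t^2+6t^4+6t^8+3t^{10}+t^{12}).$$
The coefficients of $t^5$, $t^6$, $t^{12}$ in this product are $21$, $18$, $10$. Since
$$1/y=f^3/y^7\equiv f^3\cdot(a_0+a_1t^7+a_2t^{14}+\cdots),$$
we get $a_5\equiv0$, $a_6\equiv4a_0$ and $a_{12}\equiv3a_0$. So \eqref{eq:cong} holds.

If one of the twelve zeros were algebraic, then Theorem 1(2), with $\rho=g=2$ and $r=1$, would put $I_0(t)$ in a Galois extension of $\Q_7$ whose group embeds in $\GL(3,\Q)$. This contradicts \eqref{eq:no}.

\medskip
{\bf Example 2.} For a curve in a torus, a finitely generated group $\Gamma$ of rational points takes the place of $J(k)$. Consider the equation $3^n-2^n=1$, that is, the line $y=x+1$ in $\G_m^2$ and the group $\Gamma$ generated by $(2,3)$. For $p\ge5$ the Chabauty function, on points with unit coordinates, is
$$F=\lambda\log x-\log y,\qquad \lambda=\log3/\log2 .$$
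Since 2 and 3 are multiplicatively independent, $\lambda\notin\Q$, and the form $\omega=\lambda\,dx/x-dy/y$ is nondegenerate.

Let $p=7$. From $2^3=1+7$ and $3^6=1+7\cdot104$ we get $\lambda\equiv52\equiv3\pmod7$. Put $x=2+t$ and $I=\log(1+t/2)$. Then $F=\lambda\log(1+t/2)-\log(1+t/3)$, so
$$b_n=(-1)^{n-1}(\lambda2^{-n}-3^{-n}),\qquad u_n=(-1)^{n-1}2^{-n}.$$
Modulo 7 these depend only on $n$ modulo 6, and $b_1\equiv0$, $b_2\equiv-2$. So \eqref{eq:cong} holds. If one of the twelve zeros $(x,y)$ were algebraic, then $(x/2,y/3)$ would lie in $\Lambda(\G_m^2,\omega)$. Theorem 1(2), with $\rho=1$, $g=2$ and $r\ge1$, would put $I(t)$ in an extension of $\Q_7$ of degree at most 2. This again contradicts \eqref{eq:no}.

Now let $p\ge5$ be arbitrary, and scale $\omega$ so that its two coefficients are coprime in $\Z_p$. On the line its reduction vanishes at no more than one of the $p-2$ points $\bar x\in\F_p\setminus\{0,-1\}$. Since $\log\Z_p^*=p\Z_p$, the argument of Section 3, Step 3 gives at least $p-3$ zeros of $F$ with coordinates in $\Z_p^*$. Each algebraic zero gives a solution $(-x,y)$ of $X+Y=1$ in $\Lambda(\G_m^2,\omega)$, a group of rank at most 2. By a theorem of Beukers and Schlickewei \cite{BS}, this equation has at most $2^{8s+8}$ solutions in a subgroup of $(\Qb^*)^2$ of rank $s$.

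\medskip
The two examples prove

\medskip
{\bf Theorem 4.}
\begin{enumerate}
\item {\bf (Jacobian)} {\sl For $p=7$, the curve $y^2=x(x-1)(x-2)(x-5)(x-6)$ over $\Q$ has exactly twelve mock rational points with $v(x-3)=1/12$ and $v(y-6)>0$. All twelve are transcendental.}
\item {\bf (Torus)} {\sl For $p=7$, the line $y=x+1$ in $\G_m^2$, with the group generated by $(2,3)$, has exactly twelve mock rational points with $v(x-2)=1/12$. All twelve are transcendental. For every $p\ge5$ this line has at least $p-3-2^{24}$ transcendental mock rational points with coordinates in $\Q_p$.}
\end{enumerate}

\medskip
{\bf Remark.} A mock rational point in $C(\Q_p)$ has no other conjugates over $\Q_p$, and our method does not decide whether any particular such point is transcendental. In Example 2, an algebraic zero outside the division group of $(2,3)$ would be a counterexample to the $p$-adic four exponentials conjecture.

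\end{document}
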